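# Recycling Parity Checks to Improve the Two-Way Capacity Bound of the Depolarising Channel

Claude

*Autonomous unpublished manuscript*

## Abstract

Entanglement distillation turns noisy qubit pairs into ebits, and its yield on a Werner state of fidelity $F=1-\varepsilon$ is a lower bound on the two-way-assisted quantum capacity $Q_2$ of the qubit depolarising channel. We introduce two ways of sharing parity checks between many blocks of pairs. The first gives closed-form yields that improve the best known lower bound at $F=0.75$, $0.9$ and $0.95$. At $F=0.75$, it raises the bound from $0.0880$, found by lookahead search, to $0.0964$. The second uses the unknown position of one error to evaluate nonlinear functions of other errors, and gives

$$Q_2\ge 1-h(\varepsilon)-\varepsilon\log_2(3/2)-o(\varepsilon).$$

This exceeds the hashing yield by $\varepsilon$ to first order. We prove that neither the lookahead protocol, with any fixed parameters, nor the protocol of Hostens, Dehaene and De Moor, with any block length, can exceed it by more than $2\varepsilon/3$ to that order.

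## I. Introduction

Most quantum communication tasks consume entanglement, and entanglement shared over a real channel is noisy. Two parties must therefore distil it by local operations and classical communication (LOCC). The yield of a protocol is the asymptotic number of ebits it produces per noisy pair.

Sending half of an ebit through a depolarising channel with total error probability $\varepsilon$ produces a Werner state of fidelity $F=1-\varepsilon$. Any yield for this state is thus a lower bound on $Q_2$. Breeding and hashing [1,2] achieve

$$Y_H=1-h(\varepsilon)-\varepsilon\log 3, \tag{1}$$

where $h$ is the binary entropy and all logarithms are to base 2. Without two-way communication, this is optimal for $\varepsilon\le0.043$ [3]. With it, $Q_2\le1-h(\varepsilon)$ [4], and this inequality is now known to be strict for $1/2<F<1$ [5]. The lower bounds derived in Ref. [5] use PPT-preserving operations and do not apply to $Q_2$.

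Two-way improvements on hashing were found in Refs. [1,6–10]. To our knowledge, the strongest are the protocol of Hostens, Dehaene and De Moor (HDDM) [8] and the lookahead protocol of Barber and Pirandola [11]. In the comparison of Ref. [11], the former is best at $F=0.9$ and $0.95$, and the latter at the lower fidelities tested.

Our main contribution is to improve on both. At moderate noise, we obtain the explicit yields in Table III. At low noise, we improve the first order at which the known bounds differ, reducing the gap to $1-h(\varepsilon)$ from $0.918\varepsilon$ to $0.585\varepsilon$.

Several ingredients are borrowed. The benefit of an unbiased destructive check was identified in Refs. [7,8], and Ref. [8] obtains such checks by bisecting a block of odd parity, as in the Cascade protocol [12]. Our first technique is a fully recursive form of the pairing in Ref. [8], with the same branching as Peres's randomness extractor [13]. Our second adapts the one-time truth tables of secure computation [14].

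In Sec. II, we express the yield of a sequence of parity checks as the hashing yield plus a correction. Secs. III and IV describe the two techniques, and Sec. V gives explicit yields and comparisons. The upper bounds on earlier protocols are proved in the appendices. Table I collects our notation.

**Table I.** Notation.

| Symbol | Description |
|---|---|
| $e=\varepsilon/3$ | Probability of each of the errors $X,Y,Z$ on a pair |
| $E$, $T$, $S$ | Error string, transcript and group of closed checks |
| $G$, $W$ | Gain and waste |
| $u=2e(F+e)$, $v=1-3u$ | Probabilities of the dimer types |
| $y=u/(u+v)$ | Probability of type $Z$, given type $I$ or $Z$ |
| $\alpha=0.85$, $\beta=(1+\alpha)/2$ | Closing fractions |
| $\mathcal H(x_1,\dots,x_k)$ | $\sum_i x_i\log(\sum_jx_j/x_i)$ |

## II. Parity Checks

### A. Gain and waste

A Bell-diagonal state of $N$ pairs consists of $N$ ebits affected by a random Pauli string $E$. We ignore phases throughout. A parity check is a Pauli string $c$. Its outcome is 1 (odd) if $c$ anticommutes with $E$, and 0 (even) otherwise. We use the two implementations established in Refs. [7,8].

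- An **appended ebit measurement** (AEM) reveals the outcome and leaves the pairs unchanged. Performed over many identical systems, it costs $h(q)$ ebits per system, where $q$ is the probability of outcome 1 given the earlier outcomes.
- A **bilateral Pauli measurement** (BPM) reveals the outcome and consumes one pair. Later checks must commute with $c$, and the errors $E$ and $Ec$ no longer need to be distinguished.

AEMs require borrowed ebits. For $F>1/2$, these can be distilled from a vanishing fraction of the input and reused over successive batches, so only the net surplus matters.

Consider a finite adaptive sequence of commuting checks, followed by breeding. Let $T$ be its transcript and $S$ the group generated by the checks performed as BPMs. We call the elements of $S$ *closed*. Define the *gain* and the *waste* by

$$G=H(E\mid T,ES),\qquad W=\mathbb E\sum_{\text{BPMs}}\bigl[1-h(q)\bigr].$$

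**Lemma 1.** The expected surplus of ebits is

$$N-H(E)+G-W. \tag{2}$$

Suppose also that the pairs form blocks $B$ whose errors $E_B$ are independent given $T$. If $S_B$ is a group of closed checks supported on $B$ and determined by $T$, then

$$G\ge\sum_B H(E_B\mid T,E_BS_B). \tag{3}$$

*Proof.* By the chain rule, the checks cost $H(T)+W$, and breeding costs $H(ES\mid T)$. Since $T$ and $ES$ are functions of $E$, we have $H(T,ES)=H(E)-G$, which gives Eq. (2). The cosets $E_BS_B$ together determine $ES$. Conditioning on them can only lower the entropy, and independence then gives Eq. (3). ∎

The gain from two independent closed checks on a block is at least the sum of their separate gains. Indeed, within a coset of the group they generate, the error is described by two bits $i,j$, and $H(i,j)\ge H(i|j)+H(j|i)$.

### B. Dimers

We call two Werner pairs a *dimer*, and the product of their two errors its *type*. The commuting checks $XX$ and $ZZ$ determine the type.

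Type $X$ consists of $XI,IX,YZ,ZY$, with probabilities $Fe,Fe,e^2,e^2$. It therefore has probability $u$, as do types $Y$ and $Z$. Type $I$ consists of $II,XX,YY,ZZ$ and has probability $v$. Put

$$a=h\!\left(\frac{e}{F+e}\right),\qquad b=\frac{\mathcal H(F^2,e^2)+2e^2}{v}.$$

From these lists, a dimer of known type contributes the following to Eq. (3).

| Type | Closed checks | Gain |
|---|---|---|
| $P\ne I$ | $PP$ | $1$ |
| $P\ne I$ | $QQ$, with $Q\notin\{I,P\}$ | $a$ |
| $P\ne I$ | all of $XX,YY,ZZ$ | $1+a$ |
| $I$ | any one of $XX,YY,ZZ$ | $b$ |

Our aim is to close both checks on as many faulty dimers as possible while using unbiased BPMs, which have no waste.

## III. Closing Checks Without Waste

A BPM always closes its check, but is wasteful when the outcome is biased. An AEM wastes nothing and closes nothing. The next lemma gives most of both advantages.

**Lemma 2.** Suppose that, given the transcript, $K$ blocks have independent and identically distributed errors. Let $c$ be a check on a block whose copies commute with all earlier checks, and let it be odd with probability $p\le1/2$. Then its outcome on every block can be found with no waste, using only products of copies of $c$. Moreover, for each of the two outcomes, the expected number of blocks having that outcome and having $c$ closed is at least $(0.85\,p-o(1))K$ as $K\to\infty$.

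*Proof.* AEMs prove the statement with $0$ in place of $0.85$. Suppose that it holds, for all states and checks, with a constant $\lambda\le0.85$. We omit $o(1)$ terms.

Join the blocks into couples and apply the hypothesis to $c\otimes c$, which is odd with probability $p'=2p(1-p)\le1/2$. At least a fraction $\lambda p'$ of all couples are odd and closed, and likewise even and closed. In a closed couple, closing $c$ on one block closes it on both.

In an odd couple, the outcomes $01$ and $10$ are equally likely, so a BPM on the first block is unbiased. For each outcome, this closes at least $(p'+\lambda p')/2$ blocks per couple.

In an even couple, the common outcome is 1 with probability $p^2/(1-p')\le1/2$. Apply the hypothesis to this outcome, treating closed and unclosed couples separately. For each outcome, this closes at least

$$\frac{\lambda p^2}{1-p'}\,(1-p'+\lambda p')$$

blocks per couple.

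Adding the two contributions and dividing by two gives $p(\lambda+\Delta/2)$ per block, where

$$\Delta=1-\lambda-p+\lambda^2\frac{pp'}{1-p'}.$$

Since $pp'/(1-p')\le1/2$, $\Delta$ decreases with $\lambda$. At $\lambda=0.85$,

$$(1-p')\Delta=0.15-1.3p+3.745p^2-3.445p^3.$$

On $[0,1/2]$, this cubic has endpoint values $0.15$ and $0.005625$, and one local minimum, of value $0.0039\ldots$ at $p=0.288\ldots$. Hence $\Delta>0.003$ uniformly, and finitely many steps raise $\lambda$ from $0$ to $0.85$. ∎

We call this procedure a *closing measurement*. Afterwards, the blocks are again independent given the transcript. We may therefore sort them by their outcomes and closed checks, and apply the lemma again to each class. We count exactly the fraction $\alpha p$ as closed, since additional closed checks cannot lower the gain.

## IV. Using an Error as a Lookup Table

Suppose that $Z\otimes\dots\otimes Z$ is odd on a long block of dimers. Bisection by BPMs then finds a dimer whose type is equally likely to be $X$ or $Y$. A BPM of $XX$ on that dimer is also unbiased, so we can gain a full ebit. An error of type $Z$ is missed, however, and by the time another check detects it, its type is almost certain. This is why the earlier protocols gain on only two errors in three.

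We would prefer to learn a randomly chosen basis that detects the error, and nothing else. This is not a linear function of $E$. However, if a register contains exactly one odd dimer, then *every* Boolean function of that dimer's position is a parity check. We use this to prove our main result.

**Theorem 1.** As $\varepsilon\to0$,

$$Q_2\ge Y_H+\varepsilon-O\!\left(\frac{\varepsilon}{\sqrt{\log(1/\varepsilon)}}\right). \tag{4}$$

### A. The protocol

Let $M=\lfloor\frac16\log(1/\varepsilon)\rfloor$ and $R=8^M\le\varepsilon^{-1/2}$. Let $L$ be a power of two with

$$M^{-1/2}\le uL\le2M^{-1/2}.$$

A *register* consists of $R$ dimers, indexed by

$$j=(r_1,t_1,\dots,r_M,t_M),\qquad r_i\in\{I,X,Y,Z\},\quad t_i\in\{0,1\}.$$

For a Boolean function $f$ of the index, let $c_f$ be the product of $ZZ$ over the dimers with $f(j)=1$. Call a register *good* if $ZZ$ is odd on exactly one of its dimers, and denote that dimer's index by $J$. On a good register, $c_f$ has outcome $f(J)$.

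Define $\varphi(I,t)=I$. For $P\ne I$, let $\varphi(P,0)$ and $\varphi(P,1)$ be the two Pauli operators that anticommute with $P$.

1. **Select registers.** On each register, perform an AEM of $Z$ on all its pairs. Leave the even registers for breeding. Give each odd register $M$ fresh data blocks of $L$ dimers. Write $\sigma_i$ for the product of the types in data block $i$.

2. **Mask.** For each $i$ and each $P\in\{X,Z\}$, let $f(j)$ indicate whether $r_i(j)$ anticommutes with $P$. Perform an AEM of the product of $c_f$ with $P$ on every pair of block $i$. On a good register, the two outcomes reveal $m_i=\sigma_i\,r_i(J)$.

3. **Look up.** Now that $m_i$ is known, $j\mapsto\varphi(m_ir_i(j),t_i(j))$ is a known two-bit function of the index. Evaluate it with two AEMs of the form $c_f$, and call the result $P_i$. On a good register,
$$P_i=\varphi(\sigma_i,t_i(J)).$$

4. **Bisect.** For each block with $P_i\ne I$, perform a BPM of $P_i$ on all pairs in its first half. Continue in that half if the outcome is odd, and in the other half otherwise, until one dimer remains. On that dimer, perform a BPM of $QQ$ for some $Q\notin\{I,P_i\}$.

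5. **Finish.** Find all remaining dimer types by AEMs, and breed.

Every check is a product of dimer checks $XX$ and $ZZ$, so all the checks commute. After step 5, the dimers are independent given the transcript. Both parts of Lemma 1 therefore apply.

### B. Proof of Theorem 1

We first count registers. The check $ZZ$ is odd on a dimer with probability $2u\le4\varepsilon/3$. For small $\varepsilon$, a register is therefore odd with probability at least $2uR(1-2uR)\ge uR$. Over many registers, we use at most $1/u$ register dimers per odd register. The probability that an odd register is not good satisfies

$$\delta\le\frac{\binom R3(2u)^3}{uR}\le\frac{(2uR)^2}{3}\le\varepsilon.$$

Now condition on a good register. By symmetry, $J$ is uniform, so all the $r_i(J)$ and $t_i(J)$ are uniform, mutually independent and independent of the data. The masked values $m_i$ are consequently independent of the data and the $t_i(J)$ jointly.

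For $P\ne I$, the probability that $P_i=P$, given the data, is $1/2$ if $\sigma_i$ anticommutes with $P$ and zero otherwise. After step 3, the data blocks are thus still independent. A block with $P_i=P$ has its original distribution, conditioned only on $P\otimes\dots\otimes P$ being odd.

The two halves of such a block are equally likely to be the odd one. Once we know which it is, the odd half again has its original distribution conditioned on being odd. All the bisecting BPMs are therefore unbiased. The last dimer is equally likely to have either of the two types that anticommute with $P$. The check $QQ$ distinguishes these types, so it too is unbiased.

As soon as one measured half is odd, the current block is closed, and so are both halves at every later step. This fails to happen with probability $2^{-\log L}=1/L$. In all other cases, both $PP$ and $QQ$ are closed on the final dimer, which gains $1+a\ge1$.

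Finally, $P_i\ne I$ exactly when $\sigma_i\ne I$, and

$$\Pr(\sigma_i\ne I)=\tfrac34\bigl[1-(1-4u)^L\bigr]\ge3uL(1-2uL).$$

The expected gain per odd register is therefore at least

$$3uLM(1-2uL)(1-1/L)(1-\delta).$$

It remains to bound the waste, since the parties do not know whether a register is good. By concavity of $h$, each BPM satisfies $h(q)\ge\Pr(\text{good}\mid\text{earlier outcomes})$. There are at most $M(1+\log L)$ BPMs per odd register, so their expected waste is at most $\delta M(1+\log L)$.

Each odd register accounts for between $2ML$ and $2(ML+1/u)$ input pairs. Lemma 1 gives

$$Q_2\ge Y_H+\frac{3u}{2}\,\frac{(1-2uL)(1-1/L)(1-\delta)}{1+1/(MuL)}-\frac{\delta(1+\log L)}{2L}.$$

Here $3u/2=\varepsilon(1-2\varepsilon/3)$. Both $uL$ and $1/(MuL)$ are $O(M^{-1/2})$, while $1/L=O(\varepsilon\sqrt M)$ and $\delta\le\varepsilon$. This proves Eq. (4). ∎

## V. Distilling Qubit Werner States

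The remainder in Eq. (4) decays slowly. For moderate noise, we instead apply closing measurements to blocks of two dimers. Throughout this section, $1/2<F<1$, and

$$\omega=4u(u+v)$$

is the probability that $ZZZZ$ is odd.

### A. A protocol for higher fidelities

Begin with a closing measurement of $ZZZZ$. On the even blocks, follow it with a closing measurement of $XXXX$. There are three cases.

**$ZZZZ$ is odd, with probability $\omega$.** Perform the unbiased BPM $ZZII$. The odd dimer has $ZZ$ closed if it is the measured one or if $ZZZZ$ is closed, which happens with probability $\beta$. The same holds for the even dimer.

The odd dimer has type $X$ or $Y$ with equal probability, and we perform the unbiased BPM $XX$ on it. It gains $1+a$ if $ZZ$ is closed, and $(1+a)/2$ on average otherwise. The even dimer has type $Z$ with probability $y$ and type $I$ otherwise, and we apply a closing measurement of $XX$ to it. The total gain is at least

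$$G_1=\tfrac12(1+\beta)(1+a)+\beta\,[y+(1-y)b]+\alpha y(a+b).$$

**$ZZZZ$ is even and $XXXX$ is odd, with probability $\omega/2$.** Perform the unbiased BPM $XXII$. The odd and even dimers have types $(Z,I)$ with probability $1-y$ and $(Y,X)$ with probability $y$.

Perform a BPM of $ZZ$ on the odd dimer. This wastes $1-h(y)$ and by itself gains $1-y+ya$. Each dimer also has $XX$ closed with probability $\beta$. That adds $(1-y)a+y$ on the odd dimer and $(1-y)b+y$ on the even one. The gain minus the waste is at least

$$G_2=h(y)-y(1-a)+\beta\,[2y+(1-y)(a+b)].$$

**Both checks are even.** The two types are equal. Apply a closing measurement of $ZZII$. An odd outcome has overall probability $2u^2$, and we follow it with the unbiased BPM $XXII$. The first dimer then gains $\beta(1+a)$ on average.

After finding all remaining types by AEMs, Lemma 1 gives

$$Q_2\ge Y_1:=Y_H+\frac14\left[\omega G_1+\frac{\omega}{2}G_2+2u^2\beta(1+a)\right]. \tag{5}$$

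Table II evaluates this bound. All new numerical values in this paper are direct evaluations of the displayed formulae.

**Table II.** The terms of Eq. (5).

| $F$ | $Y_H$ | $\omega$ | $y$ | $a$ | $b$ | $G_1$ | $G_2$ | $Y_1$ |
|---|---|---|---|---|---|---|---|---|
| 0.85 | 0.15242 | 0.29520 | 0.10976 | 0.30954 | 0.03979 | 1.4273 | 0.9141 | 0.29639 |
| 0.90 | 0.37251 | 0.21792 | 0.07107 | 0.22228 | 0.01770 | 1.2719 | 0.6523 | 0.46176 |
| 0.95 | 0.63435 | 0.12058 | 0.03444 | 0.12566 | 0.00465 | 1.1233 | 0.3662 | 0.67428 |

### B. A protocol for lower fidelities

With more noise, the first checks are less biased, and we perform them as BPMs, as in the protocol of Leung and Shor [9]. Begin with a BPM of $ZZZZ$.

**If $ZZZZ$ is odd**, perform a BPM of $ZZII$ and discard the odd dimer. The even dimer leaves a single pair. Its check $XX$ is odd with probability $y$. The remaining entropy is then $a$, whereas it is $b'=h(2e^2/v)$ for the even outcome. Closing $XX$ removes this remaining entropy, so a closing measurement gives the surplus

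$$R_1=1-h(y)-ya-(1-y)b'+\alpha y(a+b').$$

**If $ZZZZ$ is even**, perform a BPM of $XXXX$ and discard the block if it is odd. Otherwise two pairs remain. Each of their sixteen error classes has a unique representative ending in $I$, and we omit that last letter. The classes have the following unnormalised probabilities.

| Classes | Number | Probability of each |
|---|---|---|
| $III$ | 1 | $A=F^4+3e^4$ |
| $PPI,\ PIP,\ IPP$, with $P\neq I$ | 9 | $B=2F^2e^2+2e^4$ |
| Permutations of $XYZ$ | 6 | $C=4Fe^3$ |

Writing $B^{\times9}$ for nine repeated arguments, breeding alone would contribute

$$K_0=2(A+9B+6C)-\mathcal H(A,B^{\times9},C^{\times6})$$

per initial block. We first apply a closing measurement of $c=XYZ$, and then measure the commuting check $d=YXZ$. The outcomes partition the classes as follows.

| Outcomes of $(c,d)$ | Classes | Probabilities |
|---|---|---|
| $(0,0)$ | $III,\ XYZ,\ YXZ,\ ZZI$ | $A,C,C,B$ |
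| $(0,1)$ | $YIY,\ ZYX,\ IXX,\ XZY$ | $B,C,B,C$ |
| $(1,0)$ | $XIX,\ IYY,\ ZXY,\ YZX$ | $B,B,C,C$ |
| $(1,1)$ | $XXI,\ IZZ,\ ZIZ,\ YYI$ | $B,B,B,B$ |

Each row is ordered as $E,Ec,Ed,Ecd$.

When $c$ is odd, measure $d$ by a BPM. If $c$ is closed, no uncertainty remains. If it is not, exactly one bit remains. The gain minus the waste is therefore the entropy of the eight odd classes, less 1 or 2 respectively. This contributes

$$K_1=\mathcal H(B^{\times6},C^{\times2})-(2-\alpha)(6B+2C).$$

The blocks on which $c$ is even and closed contribute

$$K_2=\alpha(6B+2C)\,\frac{\mathcal H(A,C)+3\mathcal H(B,C)}{A+3B+4C}.$$

When $c$ is even, measure $d$ by a closing measurement. The first two rows of the table show that this adds at least

$$K_3=\alpha(2B+2C)\left[1+\frac{\mathcal H(A,C)+\mathcal H(B,C)}{A+B+2C}\right].$$

For $F>1/2$ we have $A>3B$, so both closing measurements have odd probability below $1/2$, as Lemma 2 requires. Hence

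$$Q_2\ge Y_2:=\tfrac14\,(\omega R_1+K_0+K_1+K_2+K_3). \tag{6}$$

At $F=3/4$, we have $R_1=0.17562$. In units of $12^{-4}$, we have $(A,B,C,\omega)=(6564,164,36,8320)$, and so

$$Y_2=\frac{1461.2+4301.6+1780.4+91.1+362.9}{4\cdot12^4}=0.09642.$$

At $F=4/5$, we have $R_1=0.30564$. In units of $15^{-4}$, we have $(A,B,C,\omega)=(20739,290,48,17992)$, and so

$$Y_2=\frac{5499.1+24214.2+3026.0+77.8+593.3}{4\cdot15^4}=0.16499.$$

### C. Comparison with earlier protocols

At $F=3/4$, the lookahead protocol yields about $0.0880$, as its authors report in Ref. [5]. Eq. (6) improves this by more than 9%.

At $F=0.9$ and $0.95$, the best protocol in the comparison of Ref. [11] is the HDDM protocol on blocks of 64 pairs. Appendix B bounds the HDDM yield from above for every block length, and Eq. (5) exceeds that bound.

**Table III.** Bounds on $Q_2$. Our values are rounded down.

| $F$ | Best earlier yield | This work | $1-h(\varepsilon)$ |
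|---|---|---|---|
| 0.75 | 0.0880 | **0.0964** | 0.1887 |
| 0.80 | not compared | 0.1649 | 0.2781 |
| 0.85 | not compared | 0.2963 | 0.3902 |
| 0.90 | at most 0.4553 | **0.4617** | 0.5310 |
| 0.95 | at most 0.6719 | **0.6742** | 0.7136 |

We did not have numerical lookahead yields at $F=0.8$ and $0.85$. We therefore claim no improvement at those two points, or below $F=0.75$.

At low noise, we can compare with all choices of the earlier protocols' parameters.

**Theorem 2.** As $\varepsilon\to0$, the lookahead protocol with any fixed parameters $(n,r,d)$ has yield at most

$$Y_H+\tfrac23\varepsilon+o(\varepsilon).$$

The same bound holds for the HDDM protocol, uniformly in its block length.

The two statements are proved in Appendices A and B. Preliminary recurrence steps [6] cannot help in this limit, since they cap the yield at $1/2$. For all sufficiently small $\varepsilon$, the protocol of Theorem 1 therefore has a strictly higher yield than either.

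## VI. Conclusion

We have described two ways of making parity checks on different blocks assist one another. Closing measurements give much of the benefit of a BPM at the cost of an AEM, and improve the best known lower bounds on $Q_2$ at $F=0.75$, $0.9$ and $0.95$. Lookup tables allow almost every error to recover one ebit relative to hashing. Together with the upper bound of Ref. [4], this gives

$$1\le\liminf_{\varepsilon\to0}\frac{Q_2-Y_H}{\varepsilon}\le\limsup_{\varepsilon\to0}\frac{Q_2-Y_H}{\varepsilon}\le\log3,$$

where the protocols of Refs. [8,11] give at most $2/3$ on the left. We do not know whether the coefficient 1 is optimal for LOCC. A natural next step would be to add closing measurements to the moves searched in Ref. [11].

## Appendix A: Protocols with a Fixed Block Length

Consider the lookahead protocol on blocks of $n$ pairs. If $n=1$ and $r>1$, replace $n$ by $r$. Follow the path on which every outcome is even.

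If this path contains a BPM, a pair is consumed with probability at least $F^n$. The yield is then at most $1-F^n/n$, which is below $Y_H$ for small $\varepsilon$.

Otherwise, the path consists of AEMs and ends only when $E$ is known to be the identity. Let $J$ be the index of the first odd outcome, with $J=\infty$ if there is none. Finding $J$ costs $H(J)$ and leaves a Bell-diagonal state $\tau_J$.

Whatever is done next, the expected surplus is at most $\mathbb E\,D(\tau_J\Vert\sigma_J)$ for any separable states $\sigma_J$, because the relative entropy of entanglement bounds distillation [15]. We take $\sigma_J$ to be a product over pairs. On pair $k$, it gives weight $1/2$ to $I$ and weight $\pi_{J,k}(P)/2$ to $P\in\{X,Y,Z\}$, where $\pi_{J,k}$ is a probability distribution. Each factor is separable because no Bell weight exceeds $1/2$ [2]. Since $H(J)+H(E|J)=H(E)$, the yield $Y$ satisfies

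$$Y\le Y_H+\frac1n\sum_{k=1}^n\mathbb E\left[\mathbf 1_{E_k\ne I}\log\frac1{\pi_{J,k}(E_k)}\right].$$

The first check that acts nontrivially on pair $k$ detects exactly two of the three errors supported on that pair. The third is detected later. Let $\mu_{J,k}$ be uniform on those first detected at index $J$, or on all three if there are none. Set $\pi_{J,k}=(1-\varepsilon)\mu_{J,k}+\varepsilon/3$.

When $k$ is the only faulty pair, the logarithm averages at most $2/3-\log(1-\varepsilon)$. It never exceeds $\log(3/\varepsilon)$, and the probability that $k$ and another pair are both faulty is at most $n\varepsilon^2$. Therefore

$$Y\le Y_H+\tfrac23\varepsilon-\varepsilon\log(1-\varepsilon)+n\varepsilon^2\log(3/\varepsilon),$$

which proves the first part of Theorem 2. ∎

## Appendix B: An Upper Bound for the HDDM Protocol

The protocol of Ref. [8], Sec. V, uses checks in one basis, which we take to be $Z$. Call a pair *flipped* if its error is $X$ or $Y$. Blocks of $2^q$ pairs are treated as binary trees, in which a node of height $k$ contains $2^k$ pairs and is odd with probability

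$$o_k=\tfrac12\bigl[1-(1-4\varepsilon/3)^{2^k}\bigr].$$

We need only the following features of the protocol.

- The root parity is found by an AEM. The other parities are found from the top down, and breeding follows.
- Each odd internal node is *split* by an unbiased BPM on one of its halves.
- Even nodes are pooled using AEMs. An unbiased BPM splits one node in a pool only when half the nodes in that pool are known to have two odd halves, and it resolves the whole pool.

Thus the number of split even nodes is at most the number of nodes with two odd halves. This is true whichever node in a pool is chosen, so it also covers the ordering of Sec. V D of Ref. [8]. A node of height $k+1$ is consequently split with probability at most $o_{k+1}+o_k^2\le2o_k$.

A node is closed exactly when its parent is split and either the node is the measured half or the parent is closed. Let $c_k$ be the probability that a node of height $k$ is closed and odd. Because the BPMs are unbiased, this is also the probability that it is closed and even. Counting split parents once, and closed split parents a second time, gives

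$$4c_k\le(o_{k+1}+o_k^2)+(c_{k+1}+o_k^2)=2o_k+c_{k+1}.$$

Since $c_q=0$,

$$c_k\le\bar c_k:=\frac12\sum_{j\ge0}4^{-j}o_{k+j}.$$

The BPM supports are nested or disjoint. Removing from each support the smaller ones inside it gives a basis of $S$ with disjoint supports, which we call *brackets*.

Once the flipped pairs are known, the phase errors are independent. They are uniform on flipped pairs and have probability $z=e/(F+e)$ elsewhere. The gain is therefore a sum over brackets. A bracket with $j$ unflipped pairs gains $g_j$, the entropy of a uniform bit given $j$ independent observations with error probability $z$. This decreases with $j$. Writing $\bar z=1-z$, we have $g_0=1$, $g_1=a$ and

$$g_2=\mathcal H(\bar z^2,z^2)+2z\bar z,\qquad g_4=\mathcal H(\bar z^4,z^4)+4z\bar z\,\mathcal H(\bar z^2,z^2)+6z^2\bar z^2.$$

Assume $F\ge3/4$, so that $a\le1/2$. We divide the brackets into five kinds and count their gain per input pair.

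1. Brackets of one pair contribute $c_0(1+a)$.
2. Larger brackets containing a flipped pair gain at most $1/2$ per flipped pair. They contribute at most $(o_0-c_0)/2$.
3. Other larger brackets may contain a member of a split node of height 1. There are at most $o_0$ such nodes per input pair, each with one unflipped member on average. Of these members, $c_0$ were counted in the first kind. The contribution is at most $(o_0-c_0)g_2$.
4. Remaining brackets equal to one node of height 1 contribute at most $c_1g_2/2$.
5. Every other bracket has at least four pairs, none flipped, and comes from a BPM on a node of height at least 2. These contribute at most $g_4\Sigma$, where $\Sigma=\sum_{k\ge2}2^{-k}o_k$.

The total increases with $c_0$ and $c_1$, and there is no waste. For every $q$, then,

$$Y_{\rm HDDM}\le Y_H+\bar c_0(1+a)+(o_0-\bar c_0)\left(\tfrac12+g_2\right)+\tfrac12\bar c_1g_2+g_4\Sigma. \tag{B1}$$

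The values used in Table III follow.

| $F$ | $\bar c_0$ | $\bar c_1$ | $g_2$ | $g_4$ | $\Sigma$ | Eq. (B1) |
|---|---|---|---|---|---|---|
| 0.90 | 0.05956 | 0.10492 | 0.08285 | 0.00907 | 0.1563 | 0.45522 |
| 0.95 | 0.03110 | 0.05773 | 0.03779 | 0.00199 | 0.1070 | 0.67187 |

Finally, $o_k\le\min\{2^ko_0,1/2\}$ and $o_0=2\varepsilon/3$. These give $\bar c_0\le o_0$, $\bar c_1\le2o_0$ and $\Sigma=O(\varepsilon\log(1/\varepsilon))$. Since $g_4\le g_2\le a=O(\varepsilon\log(1/\varepsilon))$, Eq. (B1) implies

$$Y_{\rm HDDM}\le Y_H+\tfrac23\varepsilon+O\bigl(\varepsilon^2\log^2(1/\varepsilon)\bigr)$$

uniformly in $q$. This completes the proof of Theorem 2. ∎

## References

[1] C. H. Bennett, G. Brassard, S. Popescu, B. Schumacher, J. A. Smolin and W. K. Wootters, Phys. Rev. Lett. **76**, 722 (1996).

[2] C. H. Bennett, D. P. DiVincenzo, J. A. Smolin and W. K. Wootters, Phys. Rev. A **54**, 3824 (1996).

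[3] H. Mao and K. Fang, *Quantum capacity of all low-noise channels: exact solution and high orders*, arXiv:2612.20522, Corollary 1.3.

[4] S. Pirandola, R. Laurenza, C. Ottaviani and L. Banchi, Nat. Commun. **8**, 15043 (2017).

[5] M. Barber and S. Pirandola, *When does a noisy Bell pair attain the Rains bound?*, arXiv:2611.33317.

[6] D. Deutsch, A. Ekert, R. Jozsa, C. Macchiavello, S. Popescu and A. Sanpera, Phys. Rev. Lett. **77**, 2818 (1996).

[7] K. G. H. Vollbrecht and F. Verstraete, Phys. Rev. A **71**, 062325 (2005).

[8] E. Hostens, J. Dehaene and B. De Moor, *Asymptotic adaptive bipartite entanglement distillation protocol*, Phys. Rev. A **73**, 062337 (2006), arXiv:quant-ph/0602205.

[9] A. W. Leung and P. W. Shor, Quantum Inf. Comput. **8**, 311 (2008).

[10] D. Abdelhadi, T. Jochym-O'Connor, V. Siddhu and J. Smolin, *Adaptive channel reshaping for improved entanglement distillation*, arXiv:2410.22295.

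[11] M. Barber and S. Pirandola, *Heuristic lookahead distillation protocol search*, arXiv:2608.13644.

[12] G. Brassard and L. Salvail, *Secret-key reconciliation by public discussion*, EUROCRYPT 1993.

[13] Y. Peres, *Iterating von Neumann's procedure for extracting random bits*, Ann. Statist. **20**, 590 (1992).

[14] Y. Ishai, E. Kushilevitz, S. Meldgaard, C. Orlandi and A. Paskin-Cherniavsky, *On the power of correlated randomness in secure computation*, TCC 2013.

[15] V. Vedral and M. B. Plenio, Phys. Rev. A **57**, 1619 (1998); E. M. Rains, Phys. Rev. A **60**, 179 (1999).
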